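\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\mb}[1]{{\boldsymbol #1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}

\numberwithin{equation}{section}

\title{Least Action Admissibility, Fan Solutions and Energy Dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the least action admissibility principle for the two-dimensional Riemann problem of barotropic gas dynamics. Gimperlein, Grinfeld, Knops and Slemrod showed for $p(\rho)=\rho^2$ that the two shock solution has lower action than the convex integration solutions of Chiodaroli and Kreml, and conjectured the same for $p(\rho)=\rho^\gamma$, $1\le\gamma\le3$. We prove the conjecture for every genuinely nonlinear pressure, hence for all $\gamma\ge1$, and for a larger class of solutions. We then admit all bounded entropic solutions that are periodic along the initial interface. For every convex pressure and all normal Riemann data that produce a shock, we show that the action of an arbitrary such solution can be lowered by one third of the time integral of its dissipated energy, up to an arbitrarily small error. The principle therefore rules out every solution that dissipates energy.
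\end{abstract}

\section*{Introduction}

When Maupertuis \cite{Maup} announced that nature brings about every change with the smallest possible quantity of action, he tested the claim on collisions. He treated hard bodies, which lose kinetic energy on impact, and elastic bodies, which keep it. This paper concerns the collision of two streams of gas, for which the equations of motion allow both kinds of behavior. We ask which kind is favored by least action.

A barotropic fluid with density $\rho$, velocity $\mb v$ and pressure $p(\rho)$ has the Lagrangian and energy densities
\[
 L=\tfrac12\rho|\mb v|^2-P(\rho),\qquad E=\tfrac12\rho|\mb v|^2+P(\rho),\qquad\text{where } \rho P'(\rho)-P(\rho)=p(\rho).
\]
The action is the integral of $L$ over space and time. According to the \emph{least action admissibility principle} (LAAP) of Gimperlein, Grinfeld, Knops and Slemrod \cite{GGKS1}, an entropic weak solution is admissible if no entropic weak solution with the same data has smaller action.

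The need for such a criterion comes from the work of De Lellis and Sz\'ekelyhidi \cite{DLS}, who showed by convex integration that entropic solutions are not unique. Chiodaroli, De Lellis and Kreml \cite{CDK} extended this to Riemann data. Chiodaroli and Kreml \cite{CK} then constructed infinitely many entropic solutions whenever $p(\rho)=\rho^\gamma$, $\gamma\ge1$, and the classical solution consists of two shocks. They also found that the entropy rate criterion of Dafermos \cite{Daf} can prefer these solutions to the classical one. By contrast, the action prefers the two shock solution when the two intermediate densities are close \cite[Theorem~5]{GGKS1}, and without this restriction when $\gamma=2$ \cite[Theorem~6]{GGKS1}. The second result rests on computer algebra. On numerical evidence its authors conjectured that it holds for $1\le\gamma\le3$; see also \cite{GGKS2}.

Later work has enlarged the class of competitors. For $\gamma=2$ and one particular choice of data, Markfelder and Pellhammer \cite{MP1} beat the two shock solution by switching off the oscillations of a convex integration solution at a positive time. A local in time form of LAAP was then proposed in \cite{GGKS2}. In \cite{MP2} it was shown to reject the classical solution for particular data with a jump in tangential velocity. Gimperlein \cite{Gim} has expressed the action of a general piecewise constant fan as a finite sum, and has proved that strictly dissipative fans are preferred to a contact discontinuity. Each of these results compares a classical solution with specially constructed ones.

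Here we first prove the conjecture of \cite{GGKS1}. Theorem~\ref{T1} holds for every genuinely nonlinear pressure, and an example shows that this hypothesis cannot be dropped. We then ask what LAAP requires of a solution about which nothing is known beyond boundedness and periodicity along the interface. If $A(u)$ is the action of an entropic solution $u$ on $[0,T]$, and $D_u(t)$ is the energy it has dissipated by time $t$, Theorem~\ref{T2} gives
\[
 \inf A\ \le\ A(u)-\frac13\int_0^T D_u(t)\dd t .
\]
Thus an admissible solution must conserve energy, although the data produce a shock. No regularity of $u$ is assumed, and $u$ may contain vacuum. We do not decide whether the infimum is attained by an energy conserving solution.

There are six sections. Section~1 sets up the Riemann problem. Section~2 proves the conjecture by means of a virial identity. Section~3 states the result on dissipative solutions and introduces the sub-solutions used in its proof. Section~4 approximates a measurable sub-solution by piecewise constant ones, and Section~5 turns these into exact solutions. In Section~6 we use the dissipated energy to lower the action and complete the proof.

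\section{The Riemann problem for the barotropic Euler system}

Let $p\in C^2(0,\infty)$ with $p'>0$, and fix $T>0$. On $(0,T)\times\R^2$ we consider
\begin{equation}\label{euler}
 \partial_t\rho+\dv(\rho\mb v)=0,\qquad
 \partial_t(\rho\mb v)+\dv(\rho\mb v\otimes\mb v)+\nabla p(\rho)=0 .
\end{equation}
As in \cite{GGKS1}, the initial velocity is normal to the interface:
\begin{equation}\label{data}
 (\rho,\mb v)(0,\mb x)=(\rho_\pm,\mb v_\pm)\quad\text{for }\pm x_2>0,\qquad \rho_\pm>0,\quad \mb v_\pm=(0,v_\pm).
\end{equation}
The pressure is \emph{genuinely nonlinear} if
\begin{equation}\label{gn}
 \rho p''(\rho)+2p'(\rho)>0 .
\end{equation}
This makes $\tau\mapsto p(1/\tau)$ strictly convex. It holds for every convex pressure, and in particular for $p(\rho)=\rho^\gamma$, $\gamma\ge1$.

By a \emph{solution} we mean a bounded distributional solution $u=(\rho,\mb v)$ of \eqref{euler}, \eqref{data} that is periodic in $x_1$ and agrees with the initial states outside some wedge
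\[
 W_\Lambda=\{(t,\mb x):\ 0<t<T,\ |x_2|<\Lambda t\}.
\]
When $p$ is convex, $p$ and $P$ extend continuously to $\rho=0$, and we allow vacuum. A solution is \emph{entropic} if
\begin{equation}\label{energy}
 \partial_tE+\dv\big((E+p)\mb v\big)\le0
\end{equation}
in the sense of distributions, including the initial datum. For bounded entropic solutions the wedge condition is automatic. Indeed, the relative energy
$H=\frac12\rho|\mb v-\mb v_\pm|^2+P(\rho)-P(\rho_\pm)-P'(\rho_\pm)(\rho-\rho_\pm)$
satisfies an inequality of the form \eqref{energy} with flux $H\mb v+(p(\rho)-p(\rho_\pm))(\mb v-\mb v_\pm)$, and this flux is bounded by a multiple of $H$.

We write $\av{\cdot}$ for the mean over a period in $x_1$. Let $L_0,E_0$ be the values of $L,E$ on the initial data, and let $Q_\pm$ be the value of $(E+p)v_2$ at $(\rho_\pm,\mb v_\pm)$. We set
\begin{equation}\label{AD}
 A(u)=\int_0^T\!\!\int_\R\av{L-L_0}\dd x_2\dd t,\qquad
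 D_u(t)=t(Q_--Q_+)-\int_\R\av{E-E_0}\dd x_2 .
\end{equation}
Up to a constant independent of $u$, $A(u)$ is the action of \cite{GGKS1} per unit length of the interface. For an entropic solution $D_u(t)$ is the energy dissipated per unit length up to time $t$. It is nonnegative, and it vanishes for almost all $t$ exactly when \eqref{energy} is an equality.

Put $\xi=x_2/t$, and denote the classical self-similar solution by $u_c=(\rho_c,(0,v_c))$. It is a \emph{two shock solution} if $\rho_c$ equals $\rho_-$, $\rho_m$, $\rho_+$ for $\xi<\nu_-$, $\nu_-<\xi<\nu_+$, $\xi>\nu_+$, respectively, with $\rho_m>\max\{\rho_-,\rho_+\}$. For power laws the corresponding data are listed in \cite[Lemma~2.4]{CK}.

We recall that the rate at which a jump between two states with $v_1=0$ and $\rho>0$ produces energy is, up to sign, the mass flux times the area between the graph of $p(1/\tau)$ and its chord. Under \eqref{gn} this is never zero.

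\section{Global result for a genuinely nonlinear pressure}

We call $u$ a \emph{fan solution} if its density is a positive function of $\xi$ alone, and $u$ equals the left and right initial states for $\xi<\mu_-$ and $\xi>\mu_+$, respectively, for some $\mu_-<\mu_+$. We do not prescribe the form of the velocity between the two fronts, and we do not require \eqref{energy}. The solutions of \cite{CK}, taken periodic in $x_1$ as in \cite{GGKS1}, are fan solutions whose density is constant on $(\mu_-,\mu_+)$.

\begin{theo}\label{T1}
Assume \eqref{gn}, and let $u_c$ be a two shock solution. Let $u\ne u_c$ be a fan solution with the same data whose density on $(\mu_-,\mu_+)$ either
\begin{enumerate}
\item[(a)] is constant, or
\item[(b)] is a measurable function with values in $[\max\{\rho_-,\rho_+\},\rho_m]$.
\end{enumerate}
Then $A(u_c)<A(u)$. In particular, for $p(\rho)=\rho^\gamma$ with any $\gamma\ge1$ and for any $T>0$, the two shock solution has lower action than all the convex integration solutions of \cite[Theorem~1]{CK}.
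\end{theo}

Write $r(\xi)=\rho(\xi)-\rho_c(\xi)$ and $G=P+\frac12p$. Since $P''=p'/\rho$, we have $G''=(\rho p''+2p')/(2\rho)$, so \eqref{gn} says precisely that $G''>0$. Our first step eliminates the normal velocity from the action. It uses the classical second moment identity for the density, familiar for instance from \cite{Sid}.

\begin{prop}\label{virial}
Every fan solution satisfies $\int r\dd\xi=\int\xi r\dd\xi=0$ and
\begin{equation}\label{id}
 A(u)-A(u_c)=\frac{3T^2}{4}\int_\R\xi^2r\dd\xi+\frac{T^2}{2}\int_\R\big(G(\rho_c)-G(\rho)\big)\dd\xi
 +\frac12\int_0^T\!\!\int_\R\av{\rho v_1^2}\dd x_2\dd t .
\end{equation}
\end{prop}

\begin{proof}
Let $M=\av{\rho v_2}-\rho_cv_c$ and $S=\av{\rho v_2^2}+p(\rho)-\rho_cv_c^2-p(\rho_c)$. The bounded functions $r,M,S$ vanish outside a wedge and satisfy
\[
 \partial_tr+\partial_2M=0,\qquad \partial_tM+\partial_2S=0 .
\]
Testing with $1$ and $x_2$ shows that the integrals of $r$, $M$ and $x_2r$ over $x_2$ vanish. Testing with $x_2^2$ and $x_2$ gives
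\[
 2\int S\dd x_2=\frac{\mathrm d^2}{\mathrm dt^2}\int x_2^2\,r(x_2/t)\dd x_2=6t\int\xi^2r\dd\xi .
\]
Now integrate the identity $L=\frac12(\rho v_2^2+p)-G(\rho)+\frac12\rho v_1^2$.
\end{proof}

The two vanishing moments have the following consequence:
\begin{equation}\label{sign}
 \text{if $(\xi-\xi_0)\,r(\xi)$ has one sign for some $\xi_0\in\R$, then $r=0$ a.e.}
\end{equation}
We use it first to reduce case (a) to case (b).

\begin{prop}\label{range}
If $\rho=\rho_1$ is constant on $(\mu_-,\mu_+)$, then $\max\{\rho_-,\rho_+\}<\rho_1\le\rho_m$.
\end{prop}

\begin{proof}
We may assume $r\ne0$. Integrating the averaged equations in $x_2$ shows that $\av{v_2}$ and $\av{v_2^2}$ are constant between the fronts. Put
\[
 \sigma=p(\rho_1)+\rho_1\big(\av{v_2^2}-\av{v_2}^2\big)\ge p(\rho_1),\qquad
 j_\pm=\pm\rho_\pm(\mu_\pm-v_\pm),\qquad k_\pm=\pm\rho_\pm(\nu_\pm-v_\pm)>0 .
\]
The Rankine--Hugoniot conditions give
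\[
 \sigma=p(\rho_\pm)+j_\pm^2\Big(\frac1{\rho_\pm}-\frac1{\rho_1}\Big),\qquad j_-+j_+=\rho_1(\mu_+-\mu_-)>0 .
\]
The strictly convex function $q_\pm(\tau)=p(1/\tau)-p(\rho_\pm)-k_\pm^2(1/\rho_\pm-\tau)$ vanishes at $1/\rho_m$ and $1/\rho_\pm$. It is therefore positive outside $[1/\rho_m,1/\rho_\pm]$. The inequality $\sigma\ge p(\rho_1)$ becomes
\begin{equation}\label{jk}
 (j_\pm^2-k_\pm^2)\Big(\frac1{\rho_\pm}-\frac1{\rho_1}\Big)\ge q_\pm(1/\rho_1).
\end{equation}

Suppose that $\rho_1>\rho_m$. Then $|j_\pm|>k_\pm$. One of $j_\pm$ is positive, and by reflection we may take it to be $j_+$, so that $\mu_+>\nu_+$. Hence $r\le0$ for $\xi<\min\{\mu_-,\nu_+\}$, $r\ge0$ for $\xi>\mu_-$, and $r$ is constant on the remaining interval, if there is one. This contradicts \eqref{sign}.

For the lower bound we may assume by reflection that $\rho_+\le\rho_-$. If $\rho_+\le\rho_1\le\rho_-$, then $(\xi-\nu_+)r\ge0$, contrary to \eqref{sign}. If $\rho_1<\rho_+$, then \eqref{jk} gives $|j_+|<k_+$, so $\mu_+<\nu_+$. Then $r\le0$ everywhere, contrary to $\int r\dd\xi=0$.
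\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{range} we may assume (b). Suppose first that $r=0$. Only the last term of \eqref{id} remains. If it vanishes, then $v_1=0$, and the continuity equation gives $\rho v_2=\rho_cv_c$. Thus $u=u_c$, which was excluded.

Now let $r\ne0$. If $\mu_+\le\nu_+$, then $r\ge0$ for $\xi<\min\{\mu_+,\nu_-\}$, $r\le0$ for $\xi>\nu_-$, and $r$ is constant in between. This contradicts \eqref{sign}. Hence $\mu_+>\nu_+$, and similarly $\mu_-<\nu_-$. It follows that $r\le0$ on $(\nu_-,\nu_+)$ and $r\ge0$ elsewhere, and so
\[
 \int\xi^2r\dd\xi=\int(\xi-\nu_-)(\xi-\nu_+)\,r\dd\xi>0 .
\]

The primitive $\int_{-\infty}^\xi r$ is nonnegative at $\nu_-$ and nonpositive at $\nu_+$. It therefore vanishes at some $\xi_0\in[\nu_-,\nu_+]$. For $\xi<\xi_0$ we have $\rho\in[\rho_-,\rho_m]$, while $\rho_c$ is an end point of this interval. Since $G$ lies below its chord,
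\[
 G(\rho)-G(\rho_c)\le\frac{G(\rho_m)-G(\rho_-)}{\rho_m-\rho_-}\;r\qquad\text{for }\xi<\xi_0 .
\]
The right side has integral zero over $(-\infty,\xi_0)$. The same argument, with $\rho_+$ in place of $\rho_-$, applies on $(\xi_0,\infty)$. Thus the first term of \eqref{id} is positive and the other two are nonnegative.
\end{proof}

Since $T$ is arbitrary, the local criterion of \cite{GGKS2} also prefers the two shock solution to the solutions of \cite{CK}, for every $\gamma\ge1$.

Condition \eqref{gn} cannot be replaced by $p'>0$, as the following example shows. Take $\rho_\pm=1/1001$ and $v_-=-v_+=\sqrt{19000}$. Choose $f(\tau)=p(1/\tau)-p(\rho_\pm)$ smooth, with $f'<0$, $f(1)=19$ and $f(51)=4$. We can arrange that on $(1,1001)$ it lies below its chord and is as close as we like in $L^1$ to $4\cdot\mathbf 1_{(1,751)}$. There is then an entropic two shock solution with $\rho_m=1$. A symmetric fan with density $1/\tau_1$ has specific kinetic energy
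\[
 K=\frac{\tau_1}{2}\Big(\frac{19000}{1001-\tau_1}-f(\tau_1)\Big)+\frac{\epsilon_2}2 ,
\]
where $\epsilon_2=\av{v_1^2}$ is the free parameter of \cite{CK}. By the Rankine--Hugoniot conditions it is admissible in the sense of \cite{CK} if $K+\int_{\tau_1}^{1001}f\le9500$, and its action is a constant plus
\[
 \frac{T^2v_-}{1001-\tau_1}\Big(K-9500-\int_{\tau_1}^{1001}f\dd\tau\Big).
\]
For the two shock solution this is close to $-12.5\,T^2v_-$. For $\tau_1=51$ and small $\epsilon_2>0$ the fan is admissible, and the expression is close to $-\frac{11892}{950}T^2v_-<-12.51\,T^2v_-$. The solutions given by \cite[Proposition~3.1]{CK} therefore have lower action than the two shock solution.

\section{LAAP and dissipative solutions}

We now admit all entropic solutions for comparison. For the rest of the paper, $p$ is convex and $u_c$ contains at least one shock. Then $\rho_c$ is bounded away from zero, and
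\[
 D_{u_c}(t)=d_ct\qquad\text{with } d_c>0 .
\]

\begin{theo}\label{T2}
Let $p$ be convex and let $u_c$ contain a shock. For every entropic solution $u$ and every $\varepsilon>0$ there is a solution $\tilde u$ with the same data which has density bounded away from zero, satisfies \eqref{energy} with equality, and obeys
\begin{equation}\label{third}
 A(\tilde u)\le A(u)-\frac13\int_0^TD_u(t)\dd t+\varepsilon .
\end{equation}
Consequently LAAP rules out every solution that dissipates energy.

If $u$ has period $\ell$ in $x_1$, then $\tilde u$ has a period that is an integer multiple of $\ell$. If $P-p$ is convex, as it is for $p(\rho)=\rho^\gamma$ with $1\le\gamma\le2$, then $\tilde u$ can be chosen with period $\ell$.
\end{theo}

For $u=u_c$ the theorem gives $\inf A\le A(u_c)-d_cT^2/6$, which contains the main result of \cite{MP1}. The proof also excludes the piecewise constant fans that conserve energy.

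\begin{cor}\label{C}
Under the same assumptions, LAAP rules out every entropic solution whose density is independent of $x_1$ and is, for small $t$, a positive step function of $x_2/t$.
\end{cor}

This covers solutions built on fans with any finite number of wedges, as well as the hybrid solutions of \cite{MP1}.

The factor $\frac13$ has a mechanical explanation. To open an almost empty layer of small width $a$ in gas at rest at pressure $p$, one must supply the potential energy $pa$. Oscillations of the normal velocity can hold the layer open, and their kinetic energy is $pa/2$. So the layer absorbs the energy $3pa/2$ and contributes $-pa/2$ to the Lagrangian. We shall carry the energy that $u$ would have dissipated far from the interface and spend it on such layers. The main difficulty is to do so when $u$ is merely measurable.

We make two normalizations. A Galilean transformation in $x_2$ changes neither $D_u$ nor differences of actions, because mass and momentum are conserved. Hence we take $v_+=0$. Adding a constant to $p$, we also take $p(0)=P(0)=0$.

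A \emph{field} is a bounded triple $z=(\rho,\mb m,\Pi)$, with $\Pi$ a symmetric $2\times2$ matrix, which is periodic in $x_1$, solves
\begin{equation}\label{lin}
 \partial_t\rho+\dv\mb m=0,\qquad\partial_t\mb m+\dv\Pi=0,
\end{equation}
and outside some wedge equals
\[
 z_0=\big(\rho_\pm,\ \rho_\pm\mb v_\pm,\ \rho_\pm\mb v_\pm\otimes\mb v_\pm+p(\rho_\pm)\Id\big),\qquad\pm x_2>0 .
\]
Boundedness and the wedge condition ensure that the initial data are attained. For $\rho\ge0$ put
\[
 R(z)=\Pi-\frac{\mb m\otimes\mb m}{\rho}-p(\rho)\Id,\qquad
 E(z)=\tfrac12\tr\Pi-p(\rho)+P(\rho),\qquad L(z)=E(z)-2P(\rho).
\]
Where $\rho=0$ we require $\mb m=0$ and read the quotient as zero. We define $A(z)$ and $D_z$ by \eqref{AD}.

A field with $\rho\ge0$ and $R(z)\ge0$ is a \emph{sub-solution}. Each solution defines a sub-solution with $R=0$ and with the same $A$ and $D$. Since $p$ is convex, $R$ is concave in the sense of symmetric matrices. Lower bounds on $R$ are therefore preserved by averaging.

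We shall modify fields in two ways. First, any bounded function of $(t,x_2)$ supported in a wedge may be added to $\Pi_{11}$. Second, for any symmetric matrix function $Y$, the triple
\[
 Z[Y]=\big(\dv\dv Y,\ -\partial_t\dv Y,\ \partial_t^2Y\big)
\]
solves \eqref{lin}. This is an Airy stress function in space and time; compare \cite{Serre}. For a scalar function $\Psi(t,x_2)$ we have $Z[\Psi\Id]=(\partial_2^2\Psi,\,(0,-\partial_t\partial_2\Psi),\,\partial_t^2\Psi\,\Id)$.

\begin{lemma}\label{cut}
The difference of two fields has the form $z-z'=Z[Y]$, where $Y$ is supported in any wedge that supports $z-z'$. For every smooth function $\omega(t,x_1)$,
\[
 \big|Z[\omega Y]-\omega Z[Y]\big|\le C\|z-z'\|_\infty\big(t|\nabla_{t,x}\omega|+t^2|\nabla^2_{t,x}\omega|\big).
\]
\end{lemma}

\begin{proof}
Take $Y=\int_0^t(t-s)(\Pi-\Pi')(s,\mb x)\dd s$. Then \eqref{lin} gives $z-z'=Z[Y]$ and $\dv Y=-\int_0^t(\mb m-\mb m')\dd s$. So $Y=O(t^2)$, while $\partial_tY$ and $\dv Y$ are $O(t)$. These are the only expressions in $Y$ that multiply derivatives of $\omega$ in the product rule.
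\end{proof}

The next lemma repairs small violations of the inequality $R\ge0$.

\begin{lemma}\label{repair}
For $\Lambda\ge1$ there is a solution $\zeta_\Lambda$ of \eqref{lin}, which is a step function of $\xi$ vanishing outside $W_\Lambda$, with the following property. Let the field $z$ take values in a compact set $\mathcal K\subset\{\rho>0\}$. If $\Lambda\ge\Lambda_0(\mathcal K)$ and $0<\eta\le1$, then $z'=z+\eta\zeta_\Lambda$ has density bounded away from zero and satisfies
\[
 R(z')\ge R(z)+\tfrac\eta2\Id\ \text{ in }W_\Lambda,\qquad
 |D_{z'}(t)-D_z(t)|\le C\eta\Lambda t,\qquad |A(z')-A(z)|\le C\eta\Lambda T^2,
\]
where $C=C(\mathcal K)$.
\end{lemma}

\begin{proof}
Let $\zeta_\Lambda=Z[\Psi\Id]$, where $\Psi$ is the $C^1$ function
\[
 \Psi=\begin{cases} t^2/2-x_2^2/\Lambda^2,&|x_2|\le\Lambda t/2,\\ (t-|x_2|/\Lambda)_+^2,&|x_2|\ge\Lambda t/2.\end{cases}
\]
In $W_\Lambda$ we have $\partial_t^2\Psi\in\{1,2\}$, $\partial_t\partial_2\Psi=O(\Lambda^{-1})$ and $\partial_2^2\Psi=O(\Lambda^{-2})$. Hence $R(z')-R(z)=\eta\,\partial_t^2\Psi\,\Id+O(\eta/\Lambda)$. Both $E$ and $L$ change by $O(\eta)$ on an interval of length $2\Lambda t$.
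\end{proof}

\section{Approximation by piecewise constant sub-solutions}

We call a sub-solution $z$ \emph{simple} if there are $\Lambda\ge1$ and $c>0$ such that:
\begin{enumerate}
\item[(i)] $z=z_0$ outside $W_\Lambda$, while $\rho\ge c$ and $R(z)\ge c\,\Id$ in $W_\Lambda$;
\item[(ii)] over one period, $z$ is locally constant off finitely many planes, each of which is a graph over the variables $(t,x_1)$, and $z$ is independent of $x_1$ for $t<c$;
\item[(iii)] $D_z(t)\ge ct$.
\end{enumerate}
By (ii), $\int(E(z)-E_0)\dd x_2$ is a continuous, piecewise affine function of $(t,x_1)$. Hence $D_z$ is Lipschitz and piecewise polynomial.

\begin{prop}\label{approx}
Let $z$ be a sub-solution with period $\ell$ and $D_z\ge0$ a.e. For every $\varepsilon>0$ there is a simple sub-solution $z'$ with
\[
 |A(z')-A(z)|+\Big|\int_0^T(D_{z'}-D_z)\dd t\Big|\le\varepsilon .
\]
Its period is an integer multiple of $\ell$, and it can be taken equal to $\ell$ if $P-p$ is convex.
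\end{prop}

\begin{proof}
It suffices to obtain the bound $C\varepsilon$ for small $\varepsilon$. After $\varepsilon$ we choose a small number $\alpha$. After $\alpha$ we choose a small number $\delta$ and a large integer $n_0$. Constants $C$ depend only on $z$, $p$ and $T$, and constants $C_\alpha$ may depend also on $\alpha$. Until the final use of Lemma~\ref{repair}, all fields are bounded by $C$ and equal $z_0$ outside $W_C$.

\medskip\noindent\emph{Step 1: a smooth self-similar field.}
Let $z_c$ be the field of $u_c$, and put $\phi=\frac12\big(\rho_c(\xi-v_c)^2+p(\rho_c)\big)$. The equations give $\phi'=\rho_c(\xi-v_c)$ and $\phi''=\rho_c$ in the sense of distributions. So $z_c$ satisfies
\begin{equation}\label{phi}
 \rho=\phi'',\qquad m_2=\xi\phi''-\phi',\qquad\Pi_{22}=\xi^2\phi''-2\xi\phi'+2\phi,\qquad m_1=\Pi_{12}=0 .
\end{equation}
Conversely, any $C^{1,1}$ function that agrees with $\phi$ for large $|\xi|$ defines a field by \eqref{phi}, with any bounded $\Pi_{11}(\xi)$ that equals $p(\rho_\pm)$ for large $\pm\xi$.

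Mollify $\phi$ and $\Pi_{11}$ at scale $\delta$ with an even kernel. This changes the two outer parabolas of $\phi$ by constants of order $\delta^2$. We remove these by subtracting a smooth function that is $O(\delta^2)$ in $C^2$. The resulting field $z_*$ is a smooth function of $\xi$ and differs from the mollification of $z_c$ by $O(\delta)$. For small $\delta$ it satisfies
\[
 \rho_*\ge1/C,\qquad R(z_*)\ge-C\delta\,\Id,\qquad D_{z_*}(t)=d_*t,\quad d_*\ge d_c/2 .
\]

\medskip\noindent\emph{Step 2: smoothing $z$.}
The functions $E$ and $L$ are uniformly continuous on bounded subsets of $\{\rho\ge0\}$. We can therefore fix $\alpha\in(0,1)$, independently of $\delta$, such that $z^\alpha=\alpha z_*+(1-\alpha)z$ satisfies
\[
 |D_{z^\alpha}(t)-D_z(t)|\le\varepsilon^2t,\qquad|A(z^\alpha)-A(z)|\le\varepsilon .
\]

Write $z-z_*=Z[Y]$ as in Lemma~\ref{cut}. Take a smooth $\omega:\R\to[0,1]$ that equals $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$, and put $\omega_n(t)=(1-\alpha)\,\omega(n^{-1}\log t)$. Since $t|\omega_n'|+t^2|\omega_n''|\le C/n$, Lemma~\ref{cut} gives
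\[
 z_*+Z[\omega_nY]=(1-\omega_n)z_*+\omega_nz+O(1/n).
\]
Let $\varrho_n$ be a mollifier in $(t,\mb x)$, supported in $t>0$, of radius at most $e^{-2n}/n$. Extend $Y$ by zero to $t<0$ and set
\[
 z_n=z_*+Z[(\omega_nY)*\varrho_n].
\]
The potential $(\omega_nY)*\varrho_n$ is smooth up to $t=T$ and vanishes for $t\le e^{-2n}$. Since $z_*$ is uniformly continuous away from $t=0$, a small enough radius gives
\begin{equation}\label{zn}
 z_n=\big[(1-\omega_n)z_*+\omega_nz\big]*\varrho_n+O(1/n)\qquad\text{for }t\ge e^{-2n}.
\end{equation}
By concavity of $R$, the fields $z_n$ with $n\ge n_0$ satisfy
\begin{equation}\label{almost}
 \rho\ge\alpha/C,\qquad R\ge-C_\alpha(\delta+1/n_0)\,\Id .
\end{equation}

Moreover $z_n\to z^\alpha$ boundedly in $L^1_{\rm loc}$. Increasing $n_0$, we may assume that $A(z_n)$ and $\int D_{z_n}$ are within $C\varepsilon$ of $A(z)$ and $\int D_z$. The functions $d_n(t)=D_{z_n}(t)/t$ are continuous on $[0,T]$, uniformly bounded, and equal to $d_*$ near $t=0$. They converge in $L^1(0,T)$ to $D_{z^\alpha}(t)/t\ge-\varepsilon^2$.

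\medskip\noindent\emph{Step 3: a lower bound on $D$ at every time.}
We construct a field $\hat z=z_*+Z[\hat Y]$, with $\hat Y$ smooth and zero for small $t$, which satisfies \eqref{almost} and
\begin{equation}\label{hat}
 D_{\hat z}(t)\ge c_0t,\qquad|A(\hat z)-A(z)|+\Big|\int_0^T(D_{\hat z}-D_z)\dd t\Big|\le C\varepsilon .
\end{equation}
Here $c_0>0$ will be independent of $\delta$ and $n_0$.

If $P-p$ is convex, then $E$ is a convex function of $z$. By \eqref{zn} and Jensen's inequality, $d_n\ge\alpha d_*-C_\alpha/n$. In this case we take $\hat z=z_n$ with $n$ large and $c_0=\alpha d_c/4$. The period is unchanged.

In general $d_n$ may be very negative on a small set of times. We remedy this by placing rescaled copies of several $z_n$ side by side. The continuous functions
\[
 g_n(t)=\frac1\varepsilon\int_{1-\varepsilon}^1d_n(\lambda t)\dd\lambda
\]
are uniformly bounded and satisfy $\lim_ng_n(t)\ge-\varepsilon^2$ at every $t\in[0,T]$, including $t=0$. By dominated convergence, the negative parts of $g_n+\varepsilon^2$ tend to zero weakly in $C[0,T]$. By Mazur's lemma, some finite convex combination of the $g_n$, $n\ge n_0$, is at least $-2\varepsilon^2$ on all of $[0,T]$. We replace the integrals by Riemann sums, which converge uniformly in $t$. This gives finitely many weights $s_j>0$, rational numbers $\lambda_j\in[1-\varepsilon,1]$ and indices $n_j\ge n_0$ such that
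\[
 \sum_js_j=1,\qquad\sum_js_j\,d_{n_j}(\lambda_jt)\ge-3\varepsilon^2\quad\text{on }[0,T].
\]

The fields $z^j(t,\mb x)=z_{n_j}(\lambda_jt,\lambda_j\mb x)$ satisfy \eqref{almost} and $D_{z^j}(t)=t\,d_{n_j}(\lambda_jt)$. The rescaling changes $A$ and $\int D$ by at most $C\varepsilon$. Since the $\lambda_j$ are rational, the $z^j$ have a common period $\ell'$ that is an integer multiple of $\ell$. Since $z_*$ is scale invariant, $z^j=z_*+Z[Y^j]$ with $Y^j$ smooth and zero for small $t$.

Choose smooth $1$-periodic functions $\chi_j:\R\to[0,1]$ with disjoint supports. We require that $\chi_j=1$ on an interval of length nearly $(1-\varepsilon)s_j$, and that all $\chi_j$ vanish on an interval of length nearly $\varepsilon$. For a large integer $N$ put
\[
 \hat Y=\sum_j\chi_j\Big(\frac{x_1}{N\ell'}\Big)Y^j .
\]
By the product rule, $\hat z=(1-\sum\chi_j)z_*+\sum\chi_jz^j+O(1/N)$, so \eqref{almost} persists. Now take the transition intervals short and $N$ large. Then $D_{\hat z}(t)/t$ is uniformly within $\varepsilon^2$ of
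\[
 \varepsilon d_*+(1-\varepsilon)\sum_js_j\,d_{n_j}(\lambda_jt)\ \ge\ \tfrac12\varepsilon d_c-3\varepsilon^2,
\]
and $A(\hat z)$ is within $\varepsilon$ of $\varepsilon A(z_*)+(1-\varepsilon)\sum s_jA(z^j)$. If $\varepsilon\le d_c/16$, this proves \eqref{hat} with $c_0=\varepsilon d_c/4$.

\medskip\noindent\emph{Step 4: discretization.}
We first approximate $z_*$ uniformly by a field that is a step function of $\xi$. To do so, approximate its $\Pi_{11}$ and its $\phi''$ by step functions with the same outer values, choosing the error in $\phi''$ to have vanishing zeroth and first moments. The new $\phi$ is piecewise quadratic and has the same outer parabolas, and \eqref{phi} gives the required field.

For $\hat Y$ we use a box spline \cite{BHR}. In the variables $X=(t,x_1,x_2)$ let $\mb q_k=(1,k,k^2)$, $k=0,\dots,4$. Any three of these vectors are independent. Let $B$ be the probability density of $\sum\tau_k\mb q_k$, where the $\tau_k$ are independent and uniform on $[0,1]$. For a component $f$ of $\hat Y$ and a mesh size $h$ dividing the period, put
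\[
 f_h(X)=\sum_{i\in\Z^3}f(hi)\,B(X/h-i).
\]
This uses values of $f$ at earlier times only. For $k\ne l$, summation by parts gives
\[
 \partial_{\mb q_k}\partial_{\mb q_l}f_h(X)=\sum_{i\in\Z^3}h^{-2}(\Delta_k\Delta_lf)(hi)\,B_{kl}(X/h-i),\qquad\Delta_kf=f-f(\cdot-h\mb q_k).
\]
Here $B_{kl}$ is the indicator function of the parallelepiped spanned by the other three vectors, divided by its volume. The integer translates of $B_{kl}$ sum to $1$ a.e. Hence $\partial_{\mb q_k}\partial_{\mb q_l}f_h$ is piecewise constant and converges in $L^\infty$ to $\partial_{\mb q_k}\partial_{\mb q_l}f$ as $h\to0$.

These operators span all second derivatives. Indeed, $\mb q_3$ has three nonzero coordinates in the basis $\mb q_0,\mb q_1,\mb q_2$, so $\partial_{\mb q_k}^2$ can be recovered from $\partial_{\mb q_k}\partial_{\mb q_3}$ and the mixed derivatives for $k\le2$. The jumps lie in planes parallel to two of the $\mb q_k$. These planes are graphs over $(t,x_1)$, because $\det(\mb q_k,\mb q_l,(0,0,1))=l-k\ne0$. Finally, for small $h$ the function $f_h$ vanishes for small $t$ and outside a slightly larger wedge.

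We have obtained a field that satisfies (ii) and is as close to $\hat z$ in $L^\infty$ as we wish. It therefore satisfies \eqref{almost}, and \eqref{hat} with $c_0/2$ in place of $c_0$. Apply Lemma~\ref{repair} with $\eta=4C_\alpha(\delta+1/n_0)$ and with a large $\Lambda$ that depends on $\alpha$ but not on $\delta$ or $n_0$. This gives (i). If $\delta$ and $1/n_0$ were chosen small enough, then (iii) and the bound $C\varepsilon$ hold as well.
\end{proof}

\section{Convex integration with prescribed energy flux}

The only result on convex integration that we need is the following.

\begin{lemma}[{\cite[Lemma~3.7]{CDK}}]\label{ci}
Let $\tilde{\mb v}\in\R^2$, let $\tilde U$ be symmetric and trace free, and let $C_0>0$ satisfy $\tilde{\mb v}\otimes\tilde{\mb v}-\tilde U<\frac{C_0}2\Id$. For every open set $\Omega\subset\R\times\R^2$ there are bounded maps $\mb w$ and $U$, with $U$ symmetric and trace free, which vanish outside $\Omega$, satisfy $\dv\mb w=0$ and $\partial_t\mb w+\dv U=0$ in the sense of distributions on $\R\times\R^2$, and obey
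\[
 (\tilde{\mb v}+\mb w)\otimes(\tilde{\mb v}+\mb w)-(\tilde U+U)=\tfrac{C_0}2\Id\quad\text{a.e.~in }\Omega .
\]
\end{lemma}

Gebhard and Kolumb\'an \cite{GK} and Markfelder \cite{Mar} introduced convex integration schemes in which the energy flux is an independent unknown. We obtain this freedom from Lemma~\ref{ci} by applying it in moving frames. Energy conserving solutions for particular Riemann data were constructed in \cite{KM}.

\begin{prop}\label{realize}
For every simple sub-solution $z$ there is a solution $\tilde u$, with the same density and period, which satisfies \eqref{energy} with equality and has
\[
 A(\tilde u)=A(z)+\int_0^TD_z\dd t .
\]
\end{prop}

\begin{proof}
\emph{Step 1: balancing the total energy.}
Let $K>0$ be a Lipschitz constant of $D_z$. Add $2K$ to $\Pi_{11}$ on the set $\{0<x_2<D_z(t)/K\}\subset W_\Lambda$. This increases $E$ and $L$ by $K$ on that set. It therefore makes $D$ vanish and raises the action by $\int D_z$. We denote the new field again by $z$. It still satisfies (i).

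\medskip\noindent\emph{Step 2: an energy flux.}
The function $\Gamma(t,\mb x)=\int_{-\infty}^{x_2}(E(z)-E_0)\dd x_2'$ is Lipschitz and piecewise polynomial. Its value $\Gamma_\infty(t,x_1)$ for $x_2>\Lambda t$ has mean $t(Q_--Q_+)$, since $D=0$. Hence
\[
 g(t,x_1)=\int_0^{x_1}\big(\partial_t\Gamma_\infty+Q_+-Q_-\big)\dd x_1'
\]
is bounded and periodic, and it vanishes for $t<c$. Let $\beta(x_2)$ be smooth, equal to $0$ for $x_2\le-c$ and to $1$ for $x_2\ge c$. Put
\[
 \mb F=\big(-\beta'g,\ \ Q_--\partial_t\Gamma+\beta\,\partial_1g\big).
\]
Then $\mb F$ is bounded, equals $(0,Q_\pm)$ outside $W_\Lambda$, and satisfies
\begin{equation}\label{EF}
 \partial_tE(z)+\dv\mb F=0 .
\end{equation}

\medskip\noindent\emph{Step 3: making the flux piecewise constant.}
We work in one period. There is an open subset of $W_\Lambda$ of full measure on which $z$ is locally constant and $\mb F$ is smooth. On this set $\dv\mb F=0$. Consider a small cube in it, with center $X_0$ and side $s$. There $\mb F-\mb F(X_0)=\nabla^\perp\varphi$ for a smooth function $\varphi$ with $\varphi=O(s^2)$ and $\nabla\varphi=O(s)$, where the gradients are spatial. Let $\chi$ be a cutoff in the cube that equals $1$ on the concentric cube of side $s/2$, with $\nabla\chi=O(1/s)$. Subtracting $\nabla^\perp(\chi\varphi)$ from $\mb F$ preserves \eqref{EF}, changes $\mb F$ by $O(s)$, and makes $\mb F$ constant on the inner cube.

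At the $k$th stage we do this on finitely many disjoint cubes that fill at least half of the remaining open set, chosen so small that $\mb F$ changes by at most $2^{-k}$. We then remove the closed inner cubes from the open set. The process converges uniformly. We may therefore assume that $z$ and $\mb F$ are constant on each of countably many disjoint open cubes that fill $W_\Lambda$ up to a null set.

\medskip\noindent\emph{Step 4: oscillations.}
On one such cube write $R=R(z)$ and $\bar{\mb v}=\mb m/\rho$, and set
\begin{gather*}
 \mb V=R^{-1}\big(\mb F-(E(z)+p(\rho))\bar{\mb v}\big),\qquad\tilde{\mb v}=\bar{\mb v}-\mb V,\\
 C_0=|\tilde{\mb v}|^2+\frac{\tr R}\rho,\qquad\tilde U=\tilde{\mb v}\otimes\tilde{\mb v}+\frac R\rho-\frac{C_0}2\Id .
\end{gather*}
Since $R>0$, Lemma~\ref{ci} applies. We use it on the image of the cube in the coordinates $(t,\mb x-t\mb V)$. In the original coordinates, $\mb w$ and $U$ vanish outside the cube and satisfy
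\begin{equation}\label{wU}
 \dv\mb w=0,\qquad\partial_t\mb w+(\mb V\cdot\nabla)\mb w+\dv U=0 .
\end{equation}
Inside the cube they obey $\tilde{\mb v}\otimes\mb w+\mb w\otimes\tilde{\mb v}+\mb w\otimes\mb w=R/\rho+U$. Put $\mb v=\bar{\mb v}+\mb w$. The last identity, its trace, and its product with $\mb V$ give, in turn,
\begin{align*}
 \rho\mb v\otimes\mb v+p\,\Id&=\Pi+\rho\big(U+\mb V\otimes\mb w+\mb w\otimes\mb V\big),\\
 E(\rho,\mb v)&=E(z)+\rho\,\mb V\cdot\mb w,\\
 \big(E(\rho,\mb v)+p\big)\mb v&=\mb F+\big(E(z)+p-\rho\,\tilde{\mb v}\cdot\mb V\big)\mb w+\rho\big(U\mb V+(\mb V\cdot\mb w)\mb V\big).
\end{align*}
All coefficients of $\mb w$ and $U$ here are constant. By \eqref{wU}, the terms containing $\mb w$ and $U$ contribute nothing to the balances of mass, momentum and energy.

By (i), the vectors $\mb V$ and the numbers $C_0=|\mb v-\mb V|^2$ are bounded uniformly over the cubes. Hence so are $\mb w$ and $U$, and we may sum over the cubes by dominated convergence. In view of \eqref{lin} and \eqref{EF}, $\tilde u=(\rho,\mb v)$ solves \eqref{euler} and satisfies \eqref{energy} with equality. The initial data, including the initial energy, are attained because $\tilde u$ is bounded and equals the initial states outside $W_\Lambda$.

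Finally, $L(\rho,\mb v)=L(z)+\rho\,\mb V\cdot\mb w$ on each cube. The last term has integral zero, since $\mb w$ is divergence free and compactly supported.
\end{proof}

\section{Lowering the action by rarefied layers}

It remains to construct the layers described in Section~3. Recall that $v_+=0$ and $p(0)=P(0)=0$.

\begin{prop}\label{layers}
Let $z$ be a simple sub-solution and let $\varepsilon>0$. There is a sub-solution $z'$ with the same period such that $D_{z'}\ge0$ and
\[
 A(z')+\int_0^TD_{z'}\dd t\le A(z)-\frac13\int_0^TD_z\dd t+\varepsilon .
\]
\end{prop}

\begin{proof}
The density in the layers will be close to $\rho_+-\kappa$, where $0<\kappa<\rho_+$. Put
\[
 e_{\rm kin}=\tfrac12\big(p(\rho_+)-p(\rho_+-\kappa)\big),\qquad
 e_{\rm pot}=P(\rho_+-\kappa)-P(\rho_+)+\kappa P'(\rho_+).
\]
As $\kappa\to\rho_+$, these tend to $\frac12p(\rho_+)$ and $p(\rho_+)$, respectively. Hence
\begin{equation}\label{ratio}
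 \frac{e_{\rm pot}-e_{\rm kin}}{e_{\rm pot}+e_{\rm kin}}\longrightarrow\frac13 .
\end{equation}
Fix $\kappa$ close to $\rho_+$ and a small $\sigma>0$. Since $D_z$ is continuous and positive on $(0,T)$, there is a nonnegative $a\in C_c^\infty(0,T)$ with
\begin{equation}\label{a}
 (e_{\rm pot}+e_{\rm kin})\,a\le(1-\sigma)D_z,\qquad
 (e_{\rm pot}+e_{\rm kin})\int_0^Ta\dd t\ge(1-2\sigma)\int_0^TD_z\dd t .
\end{equation}
This function will be the total width of the layers. Choose $t_0>0$ with $a=0$ on $(0,t_0)$, and let $J(t)=\int_0^t(t-s)a(s)\dd s$. Take a nonnegative $\chi\in C_c^\infty(1,2)$ with integral $1$, and for large $N$ put
\[
 \theta(t,x_2)=N^{-1}a(t)\chi(x_2/N).
\]

Let $b(\theta,s)$ be $1$-periodic in $s$, with
\[
 b(\theta,s)=\tfrac12\big[(\theta-1)s^2+(|s|-\theta/2)_+^2\big]\qquad\text{for }|s|\le\tfrac12,\quad0\le\theta\le\tfrac12 .
\]
Since $b$ is even in $s$ and $\partial_sb(\theta,\frac12)=0$, the periodic function is of class $C^{1,1}$. It satisfies $b(0,s)=0$ and $\partial_s^2b=\theta-\mathbf 1_{\{\operatorname{dist}(s,\Z)<\theta/2\}}$. Define
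\[
 \Psi=\kappa N^{-2}\,b(\theta,Nx_2)+\kappa\,p'(\rho_+)\,N^{-1}J(t)\chi(x_2/N).
\]
The first term opens the layers. The second supplies the extra pressure of the slightly compressed gas between them.

The function $\Psi$ vanishes outside $\Sigma=\{t\ge t_0,\ N<x_2<2N\}$. For large $N$ we have $z=(\rho_+,0,p(\rho_+)\Id)$ on $\Sigma$. Let $\bar z=(\rho,\mb m,\Pi)$ be the field $z+Z[\Psi\Id]$, with $\Pi_{11}$ reset to $p(\rho)$ on $\Sigma$. The layers form the set $S=\{\operatorname{dist}(Nx_2,\Z)<\theta/2\}$. Since $\partial_t^i\partial_2^j\theta=O(N^{-1-j})$, the chain rule gives on $\Sigma$
\begin{gather*}
 \rho=\rho_++\kappa(\theta-\mathbf 1_S)+O(N^{-3}),\qquad m_2=O(N^{-2}),\\
 \Pi_{22}=p(\rho_+)+\kappa\,p'(\rho_+)\theta+O(N^{-3}).
\end{gather*}
Therefore
\[
 \Pi_{22}-p(\rho)=\begin{cases}2e_{\rm kin}+O(N^{-1})&\text{on }S,\\ O(N^{-2})&\text{on }\Sigma\setminus S.\end{cases}
\]
Since $m_1=\Pi_{12}=0$ on $\Sigma$, it follows that $R(\bar z)\ge-CN^{-2}\Id$ there.

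We next compute the changes in energy at a time $t\ge t_0$. The function $\theta$ varies by $O(N^{-3})$ over each interval of length $1/N$ in $x_2$. So the section of $S$ at time $t$ has length $\int\theta\dd x_2+O(N^{-2})=a(t)+O(N^{-2})$. The kinetic energy density on $\Sigma$ is $\frac12\tr\Pi-p(\rho)=\frac12(\Pi_{22}-p(\rho))$, and its integral over $N<x_2<2N$ is $e_{\rm kin}a(t)+O(1/N)$. Since $\rho-\rho_+=\partial_2^2\Psi$ has integral zero, the potential energy changes by
\[
 \int_N^{2N}\big(P(\rho)-P(\rho_+)-P'(\rho_+)(\rho-\rho_+)\big)\dd x_2=e_{\rm pot}\,a(t)+O(1/N).
\]

The fields $\bar z$ take values in a compact subset of $\{\rho>0\}$ that does not depend on $N$. Apply Lemma~\ref{repair} with $\eta=2CN^{-2}$ and $\Lambda=2N/t_0$. Then $\Sigma\subset W_\Lambda$ and $\eta\Lambda=O(1/N)$. We obtain a sub-solution $z'$ with
\begin{align*}
 D_{z'}(t)&=D_z(t)-(e_{\rm pot}+e_{\rm kin})\,a(t)+O(t/N),\\
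 A(z')&=A(z)-(e_{\rm pot}-e_{\rm kin})\int_0^Ta\dd t+O(1/N).
\end{align*}
By \eqref{a} and (iii), $D_{z'}(t)\ge(\sigma c-O(1/N))\,t\ge0$ for large $N$. The required inequality follows from \eqref{ratio} and \eqref{a}, on taking first $\rho_+-\kappa$ and $\sigma$ small and then $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $z$ be any sub-solution with $D_z\ge0$. Proposition~\ref{approx} gives a simple sub-solution $z_1$. Proposition~\ref{layers}, applied to $z_1$, gives a sub-solution $z_2$ with $D_{z_2}\ge0$. Proposition~\ref{approx}, applied to $z_2$, gives a simple sub-solution $z_3$. We use the tolerance $\varepsilon/3$ each time. Let $\tilde u$ be the solution obtained from $z_3$ by Proposition~\ref{realize}. Then
\begin{equation}\label{final}
\begin{aligned}
 A(\tilde u)=A(z_3)+\int_0^TD_{z_3}&\le A(z_2)+\int_0^TD_{z_2}+\frac\varepsilon3\\
 &\le A(z_1)-\frac13\int_0^TD_{z_1}+\frac{2\varepsilon}3\le A(z)-\frac13\int_0^TD_z+\varepsilon .
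\end{aligned}
\end{equation}
Taking for $z$ the field of $u$ gives \eqref{third}. The period changes only in Proposition~\ref{approx}, and the statements about periods follow from that proposition. If $u$ dissipates energy, then $\int_0^TD_u>0$, and $A(\tilde u)<A(u)$ for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Suppose that such a solution $u$ is admissible. Since $\rho$ is independent of $x_1$,
\[
 z=\Big(\rho,\ \big(0,\av{\rho v_2}\big),\ \operatorname{diag}\big(p(\rho),\ \av{\rho v_2^2}+p(\rho)\big)\Big)
\]
is a field. It is a sub-solution by the Cauchy--Schwarz inequality, and
\[
 D_z\ge D_u\ge0,\qquad A(z)=A(u)-\frac12\int_0^T\!\!\int_\R\av{\rho v_1^2}\dd x_2\dd t .
\]
By \eqref{final} and the admissibility of $u$, we must have $\rho v_1=0$. The continuity equation then determines $\rho v_2$ from $\rho$. So for small $t$ the solution $u$ is a step function of $x_2/t$ with $v_1=0$. The data are not constant, so $u$ has a jump. As recalled in Section~1, energy is not conserved across this jump. This contradicts Theorem~\ref{T2}.
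\end{proof}

\end{document}
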